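\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tcolorbox}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Pairs}{\textsc{Separating-Pairs}}

\title{Separating Pairs of Points with Geometric Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Ob$ be a set of obstacles in the plane, let $(s_1,t_1),\dots,(s_k,t_k)$ be pairs of points, and let $n=|\Ob|+k$. The generalized point-separation problem asks for the fewest obstacles that block every curve from $s_i$ to $t_i$, for all $i$. To our knowledge, no nontrivial approximation algorithm was known for arbitrary pairs. We give a randomized polynomial-time $O(1)$-approximation algorithm for disks of arbitrary radii, and more generally for pseudo-disks. This is optimal up to the constant, since the problem is APX-hard for unit disks. The same method gives an $O(\log n)$-approximation algorithm for segments.
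\end{abstract}

\section{Introduction}

A family of obstacles in the plane poses two opposite kinds of problem. One may discard a few obstacles in order to open a route, or select a few in order to close routes off. The second kind models the placement of sensor barriers~\cite{GKPVV16,CG16}. Its general form, in which an arbitrary list of pairs must be disconnected, was introduced by Kumar et al.~\cite{KLSSX22} as \emph{generalized point separation}. It is the geometric counterpart of minimum multicut. We say that a set of obstacles \emph{separates} $s$ from $t$ if its union meets every curve from $s$ to $t$.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\Pairs\\
\textbf{Input:} A set $\Ob$ of obstacles and pairs of points $(s_1,t_1),\dots,(s_k,t_k)$ in $\mathbb{R}^2$.\\
\textbf{Output:} A smallest subset of $\Ob$ that separates $s_i$ from $t_i$ for every $i$.
\end{tcolorbox}

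The problem is solvable in polynomial time for fixed $k$~\cite{KLSSX22}. For unbounded $k$, Chan, He and Xue~\cite{CHX24} noted the lack of any nontrivial algorithm, and went on to approximate the special case in which every $t_i$ is the point at infinity.

We show that \Pairs{} has an $O(1)$-approximation algorithm for pseudo-disks (Theorem~\ref{thm:main}) and an $O(\log n)$-approximation algorithm for segments (Theorem~\ref{thm:seg}). Neither class admits a PTAS unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}), so the approximability for disks and pseudo-disks is settled up to the value of the constant. Our constants are very large. The weighted problem, and a constant ratio for segments, remain open.

\paragraph{A relaxation based on winding numbers.}
We start from the idea of~\cite{CHX24}. A fractional barrier is a flow along the obstacles that winds around the right points, and one can afford to pay for each piece of an obstacle separately because the boundary of a union has few pieces. Their LP needs only one circulation, since all pairs share an endpoint. With arbitrary pairs we use one flow per pair, count winding modulo $2$, and let the flows share capacities. Sampling cycles for each pair separately could now cost a factor $k$, so we need a different rounding.

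\paragraph{Rounding based on planarization.}
For unit disks, \cite{CHX24} sparsifies the instance with a grid and then passes to a planar graph. We have no grid, and sparsify with the LP solution instead. We then contract random clusters in the arrangement, so that each remaining piece of an obstacle is represented by $O(1)$ edges of a planar graph in expectation. This changes a barrier only by short cycles. A short cycle may still separate a pair, but a cheap preprocessing ensures that it then lies close to one of the two points. Finally, we cut the planar graph while staying away from both points.

\subsection{Related work}

\paragraph{Point separation.}
Cabello and Giannopoulos~\cite{CG16} solved the case of one pair exactly; see~\cite{SN25,LS25} for recent work on its running time. Kumar et al.~\cite{KLSSX22} handle $k$ pairs on $q$ points in time $2^{O(k)}n^{O(q)}$. When \emph{all} pairs of a point set must be separated, Gibson et al.~\cite{GKPVV16} gave a $(9+\varepsilon)$-approximation for disks. We know of no earlier polylogarithmic ratio for that version with segments, and even for separating by lines the best ratio we know is logarithmic~\cite{HJ20}. When every $t_i$ is at infinity, the ratios in~\cite{CHX24} are $O(1)$ for similarly sized fat pseudo-disks, $O(\log n)$ for disks, and $O(\alpha(n)\log n)$ for segments.

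\paragraph{Planar decompositions.}
Edge multicut in planar graphs has a constant-factor approximation~\cite{TV93}, based on the layering method of Klein, Plotkin and Rao~\cite{KPR93}. We adapt a two-round form of that method, in the spirit of~\cite{FP21}. Our clusters come from the randomized cop decomposition of Abraham et al.~\cite{AGGNT19}, and Observation~\ref{obs:threat} is a version of their potential argument. Rerouting paths through few clusters is the idea behind shortcut partitions~\cite{CCLMST24} and behind planar approximations of distances in string graphs~\cite{Dav25,CCTZ25}. We must also control congestion and winding numbers, so we prove the statements we need directly.

\section{Preliminaries}

\paragraph{Obstacles.}
\emph{Pseudo-disks} are closed Jordan regions whose boundaries pairwise cross at most twice. The boundary of a segment is the segment itself. We assume general position: boundaries meet only in proper crossings, no three pass through one point, and no input point lies on a boundary. Input points may lie inside pseudo-disks. We also assume that the arrangement can be computed in polynomial time and that $\Ob$ itself separates all pairs. We add the point at infinity and work on the sphere.

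\paragraph{Winding parity.}
Let $G$ be a graph drawn on the sphere without crossings. Its dual $G^*$ is connected and planar. We add edge sets of $G$ modulo $2$, and identify a walk with the set of edges that it uses an odd number of times. An edge set is \emph{closed} if all its degrees are even. A closed set can be partitioned into simple cycles.

Let $f,f'$ be faces and let $\Gamma$ be closed. The number of times that a dual walk from $f$ to $f'$ crosses $\Gamma$ has a fixed parity, namely that of the difference of the two winding numbers. We say that $\Gamma$ \emph{splits} $(f,f')$ if this parity is odd. The parity is linear in $\Gamma$. A subgraph is crossed by every dual walk from $f$ to $f'$ if and only if it contains a cycle that splits $(f,f')$. Kumar et al.\ transfer this parity to the obstacles.

\begin{lemma}[{\cite[Theorem~1]{KLSSX22}}]\label{lem:label}
Given connected obstacles $\Ob$ and points $s,t$, one can construct in polynomial time a multigraph on $\Ob$, with loops allowed and edge labels in $\{0,1\}$, such that a subset of $\Ob$ separates $s$ from $t$ if and only if the subgraph it induces has a cycle with odd label sum.
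\end{lemma}

\paragraph{Unions and covers of pseudo-disks.}
The boundary of the union of $m$ pseudo-disks has at most $6m$ vertices~\cite{KLPS86}. If a finite point set has a fractional cover of value $z$ by given pseudo-disks, then an integral cover of expected size $O(z)$ can be found in polynomial time~\cite{CV07,CGKS12}.

\section{LP relaxation and sparsification}\label{sec:lp}

\paragraph{The LP.}
Let $H_i$ be the multigraph of Lemma~\ref{lem:label} for $(s_i,t_i)$. Define a graph $\widehat H_i$ on $\Ob\times\mathbb{Z}_2$ by joining $(O,a)$ to $(O',a+b)$ whenever $H_i$ has an edge $OO'$ with label $b$. The LP has a variable $x_O\in[0,1]$ for each obstacle. For each $i$ and each $O$, it also has a flow in $\widehat H_i$ from $(O,0)$ to $(O,1)$. For every $i$ we require that
\begin{itemize}
\item the values of the flows of pair $i$ sum to $1$, and
\item for every obstacle $O'$, the flows of pair $i$ send a total of at most $x_{O'}$ into $(O',0)$ and $(O',1)$.
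\end{itemize}
The objective is to minimize $\sum_O x_O$. Fix an optimal solution and let $\lambda$ be its value. We call $x_O$ the \emph{mass} of $O$.

\begin{observation}\label{obs:lp}
We have $\lambda\le\opt$. Every curve from $s_i$ to $t_i$ meets obstacles of total mass at least $1$.
\end{observation}
\begin{proof}
An optimal solution contains an odd cycle of each $H_i$. This cycle lifts to a path from some $(O,0)$ to $(O,1)$ that enters each of its obstacles once, so $\lambda\le\opt$. For the second claim, decompose the flows of pair $i$ into paths of total weight $1$. Each path projects to an odd closed walk of $H_i$, so its obstacles separate the pair. The curve therefore meets an obstacle entered by each path.
\end{proof}

\subsection{Rooms, arcs and short cycles}

Our algorithm \emph{buys} obstacles and maintains a closed set $U$ contained in their union. The components of the complement of $U$ are called \emph{rooms}. A pair whose points are not in a common room is already separated. The parts of the obstacle boundaries outside $U$ will be divided into simple \emph{arcs}. Each arc inherits the mass of its obstacle.

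Fix a room, and contract each component of its complement to a point, called a \emph{hub}. The result is again a sphere, on which the arcs of the room form a plane graph $G$. The vertices of $G$ are the hubs, the crossings and the ends of arcs. We subdivide edges so that every edge has an endpoint that is not a hub. An arc is \emph{anchored} if it ends at a hub, and \emph{floating} otherwise. We identify each input point with the face of $G$ containing it. For faces $f,f'$, let $\mu(f,f')$ be the minimum, over dual walks from $f$ to $f'$, of the total mass of the distinct obstacles whose arcs are crossed. This satisfies the triangle inequality.

Let $G^\circ$ and $\alpha^\circ$ denote $G$ and an arc $\alpha$ with the hubs removed. Fix a vertex $v_\alpha$ of each path $\alpha^\circ$. A \emph{hop} is a subpath of some $\alpha^\circ$. For a vertex set $D$, let $\dist_D(p,q)$ be the least number of hops that form a walk from $p$ to $q$ in $G^\circ[D]$. We omit $D$ when it is all of $V(G^\circ)$.

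Let $r$ be the absolute constant of Lemma~\ref{lem:proxy} below, and put
\[
\kappa=\frac{1}{2000(2r+1)^2},\qquad \Delta=(2r+1)\kappa .
\]
The \emph{ball} $B(v)$ is the subgraph induced by the vertices $p$ with $\dist(v,p)\le r$, together with all edges from these vertices to hubs. For each vertex $p$ of $B(v)$, fix a walk $W_v(p)$ in $B(v)$ from $v$ to $p$ that consists of at most $r$ hops, followed by one more edge if $p$ is a hub. For each edge $pq$ of $B(v)$, partition $W_v(p)+pq+W_v(q)$ into simple cycles. These are the \emph{short cycles} of $v$. There are polynomially many, each lies on at most $2r+3$ arcs, and every closed edge set in $B(v)$ is a sum of them.

We call a room \emph{sparse} if the following conditions hold.
\begin{enumerate}[(S1)]
\item Every pair $(s_i,t_i)$ in the room has $\mu(s_i,t_i)\ge 1/2$.
\item For every arc $\alpha$, the obstacles that have an arc through a vertex of $\alpha^\circ$ have total mass at most $\kappa$.
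\item Every ball contains at most one hub. Every short cycle has a designated \emph{small side}, in which any two faces satisfy $\mu\le\kappa$.
\end{enumerate}

\subsection{Sparsification step}

We first give a general way to enforce (S3). A \emph{fence} is a subgraph of $G$ that lies on at most $2r+3$ arcs and is either a simple cycle through at most one hub, or a simple path between two distinct hubs with no hub in its interior. To \emph{build} a fence, we buy its obstacles, add the fence itself to $U$, and cut the arcs where they meet it. This preserves (S1) and (S2), and creates no new floating arc.

\begin{lemma}\label{lem:fence}
Suppose that rooms have efficiently computable nonnegative weights, and that there is a $\theta>0$ with the following properties.
\begin{enumerate}[(a)]
\item Building a fence increases the total weight of the rooms by at most $\theta/4$.
\item In a room of weight less than $\theta$, any two points are joined by a curve within the room that crosses the boundaries of obstacles of total mass at most $\kappa$.
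\end{enumerate}
If $U$ is initially a union of $m$ obstacles and the rooms have total weight $W$, then (S3) can be achieved in all rooms by building at most $4W/\theta+2m$ fences.
\end{lemma}
\begin{proof}
Repeat the following. If a ball contains two hubs, build a fence between them. Otherwise, if building some short cycle would create two rooms of weight at least $\theta$ each, build it. When neither rule applies, every short cycle has a side of weight less than $\theta$, and this side is small by (b).

Consider the potential
\[
\Psi=\sum_{\text{rooms }F}\max\{\mathrm{weight}(F)-\theta,\,0\}+\frac{\theta}{2}\cdot(\text{number of components of }U).
\]
The first rule joins two components of $U$ and splits no room, so it changes $\Psi$ by at most $\theta/4-\theta/2$. The second rule adds at most one component and changes $\Psi$ by at most $-\theta+\theta/4+\theta/2$. Each fence thus lowers $\Psi$ by at least $\theta/4$, and initially $\Psi\le W+\theta m/2$.
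\end{proof}

\begin{lemma}\label{lem:sparse}
For pseudo-disks, one can make all rooms sparse in polynomial time so that the number of obstacles bought and the total mass of the floating arcs are both $O(\lambda)$ in expectation.
\end{lemma}
\begin{proof}
Let $\eta=\kappa/(8(2r+3))$. Call a point \emph{deep} if the obstacles containing it have total mass at least $\eta$. Then $x/\eta$ is a fractional cover of the deep points, and we need to cover only one point from each cell of the arrangement. Buy a cover $\mathcal S$ of expected size $O(\lambda)$, and let $U$ be its union. A curve from $s_i$ that avoids $U$ crosses the boundary of every obstacle it meets, except for obstacles containing $s_i$. Those have total mass less than $\eta$, so Observation~\ref{obs:lp} gives (S1).

Next we count crossings by the method of Clarkson and Shor~\cite{CS89}. Put $x'_O=1$ for $O\in\mathcal S$ and $x'_O=x_O$ otherwise. Sample each obstacle independently with probability $x'_O$. Let $v$ be a crossing of $\partial O$ and $\partial O'$ that is not interior to $U$. The obstacles with $v$ in their interior all contain a common point outside $U$. Hence none is in $\mathcal S$, and their total mass is less than $\eta$. So $v$ is a vertex of the union of the sample with probability at least $(1-\eta)x'_Ox'_{O'}$. Summing over all such crossings gives
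\begin{equation}\label{eq:cs}
\sum_v x'_Ox'_{O'}\le 7(\lambda+|\mathcal S|).
\end{equation}

Cut every boundary at two generic points, and remove the parts in $U$. The \emph{crossing mass} of a remaining piece is the sum, over its crossings outside $U$, of the mass of the other obstacle. Walk along each piece, and end the current arc just after its crossing mass reaches $\eta$. Every arc then has mass less than $\eta$ and crossing mass less than $2\eta$, which gives (S2). Apart from the two initial cuts, each cut of $\partial O$ is either a crossing with the boundary of $U$ or accounts for crossing mass at least $\eta$. By \eqref{eq:cs}, the arcs have total mass $O(\lambda+|\mathcal S|)$.

Finally, apply Lemma~\ref{lem:fence} with $\theta=\kappa$, taking the weight of a room to be the total mass of its arcs. Condition (b) is immediate. For (a), let $z$ be a fence. An arc $\beta$ gains one extra part for each component of $\beta\cap z$ that lies in the interior of $\beta$. At an end vertex of such a component, $z$ continues along an arc that crosses $\beta$. The extra parts therefore have total mass at most the sum of the crossing masses of the arcs of $z$. This sum is at most $(2r+3)\cdot2\eta=\theta/4$.
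\end{proof}

\section{Rounding based on planarization}\label{sec:round}

In this section we fix a sparse room and let $\Lambda$ be the total mass of its floating arcs. We separate all pairs in the room by buying $O(\Lambda)$ obstacles in expectation. The shape of the obstacles plays no further role.

\subsection{Planarization step}

\begin{lemma}\label{lem:proxy}
There is an absolute constant $r$ for which the following holds whenever every ball contains at most one hub. In randomized polynomial time, one can partition $V(G^\circ)$ into connected \emph{clusters}, choose a forest $T$ consisting of a spanning tree of each cluster, and choose a connected subgraph $G_\alpha\subseteq G$ for each arc $\alpha$, such that:
\begin{enumerate}[(i)]
\item Every edge with an endpoint in a cluster lies in $B(c)$ for every vertex $c$ of that cluster.
\item If $\alpha$ is anchored, then $G_\alpha$ is the hub at which it ends. If $\alpha$ is floating, then $G_\alpha$ contains $v_\alpha$ and has $O(1)$ edges outside $T$ in expectation.
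\item If $\alpha$ and $\beta$ share a vertex, then so do $G_\alpha$ and $G_\beta$. If $\alpha^\circ$ and $\beta^\circ$ share a vertex (in particular if $\alpha=\beta$), then $\alpha\cup G_\alpha\subseteq B(v_\beta)$.
\end{enumerate}
\end{lemma}

Let $K=3^{18}$ and $M=6K$. We first partition $V(G^\circ)$ into connected \emph{supernodes}, one per step. A \emph{domain} is a component of the subgraph induced by the vertices not yet in a supernode. We maintain the invariant that the supernodes adjacent to a domain are pairwise adjacent. There are then at most three of them, since a planar graph has no $K_5$ minor.

\paragraph{Constructing a supernode.}
Take a domain $D$. Choose vertices $z_1,z_2,z_3\in D$, not necessarily distinct, so that every supernode adjacent to $D$ is adjacent to one of them. The first \emph{limb} is a simple path in $D$ from $z_1$ to $z_2$ with the fewest hops. The second limb is such a path from $z_3$ to $z_1$, stopped just before it meets the first limb; it may be empty. The union of the limbs is the \emph{skeleton}. It is connected and adjacent to every supernode adjacent to $D$.

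Draw $u\in\{0,\dots,M-1\}$ uniformly. Independently, draw $j\in\{1,\dots,7\}$ with probability proportional to $3^{-j}$. Put $R=jM+u$, so that $R<8M$. The new supernode $X$ consists of the vertices within $\dist_D$-distance $R$ of the skeleton. The invariant is preserved.

A step \emph{threatens} a vertex $v$ if $v\in D$ and $v$ is within $\dist_D$-distance $9M$ of the skeleton. This is determined before $R$ is drawn.

\begin{observation}\label{obs:threat}
Given any history of the process, the expected number of further steps that threaten $v$ is at most $K$.
\end{observation}
\begin{proof}
Consider only the steps with $v\in D$. If $v$ is at distance $d$ from the skeleton, give the step the \emph{value}
\[
a=\lfloor (d-R)/M\rfloor=b-j,\qquad\text{where } b=\lfloor(d-u)/M\rfloor .
\]
Values are at least $-8$. Call a step a \emph{record} as long as all later steps have larger values. The records have distinct values.

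We claim that there are at most three records while $v$ is unassigned. Consider a record and its supernode $X$, and let $\delta=d-R=\dist_D(v,X)$. Take a walk of $\delta$ hops in $D$ from $v$ to $X$, and stop just before it enters $X$. Every later supernode is at distance more than $\delta$ from $v$ in its own domain. By induction, the walk avoids all later supernodes and stays in the domain of $v$. So $X$ is adjacent to that domain, which proves the claim.

Let $\Phi$ be the sum of $3^{-a}$ over the values $a$ of the records. Then $0\le\Phi<3^9$. A step of value $a$ becomes a record and removes the records of value at least $a$. It increases $\Phi$ by at least $3^{-a}/2$ if no record had value $a$, and otherwise decreases $\Phi$ by at most $3^{-a}/2$. Fix $u$. At most three of the seven choices of $j$ are of the second kind, and $\Pr[j]=c\,3^{-j}$ for a constant $c>2$. The expected increase of $\Phi$ is thus at least $(4-3)\,c\,3^{-b}/2\ge3^{-b}$. This is always positive, and it is at least $3^{-9}$ in a threatening step. The bound $3^{18}$ follows.
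\end{proof}

\begin{observation}\label{obs:cut}
Given any history after which all vertices of a hop $\pi$ are unassigned, the first supernode that meets $\pi$ contains $\pi$ with probability at least $5/6$.
\end{observation}
\begin{proof}
While $\pi\subseteq D$, its vertices are within distance $1$ of each other. So a supernode can meet $\pi$ without containing it only if $R$ equals the distance from $\pi$ to the skeleton. In any one step, this has probability at most $1/M$. It is possible only in steps that threaten the first vertex of $\pi$. By Observation~\ref{obs:threat}, the total probability is at most $K/M=1/6$.
\end{proof}

\paragraph{Dividing a supernode into clusters.}
Split each limb into its successive hops, assigning a shared endpoint to the earlier hop. By minimality, vertices on the $a$-th and $b$-th hops are at $\dist_D$-distance at least $|a-b|-1$. Group the hops into \emph{blocks} of $16M$ consecutive hops; the last block of a limb may be shorter. Every block is a cluster.

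Put the blocks into four classes according to their limb and the parity of their position. Two blocks of one class are at distance at least $16M>2R$, so their $R$-neighborhoods in $D$ are disjoint. Process the classes in order. For each block of the current class, remove the already clustered vertices from its $R$-neighborhood, and make each remaining component a cluster. This partitions $X$ into connected clusters of $\dist_D$-diameter at most $32M$.

Each $R$-neighborhood is connected. Hence every cluster other than a block has an edge to a block or to a cluster of an earlier class. Fix one such edge for each of these clusters. By following at most four of these edges from the cluster of a vertex $p$, we reach a block, the \emph{home} of $p$. The home is within $\dist_D$-distance $132M$ of $p$.

Say that an edge set \emph{links} $p$ to $q$ if, together with $T$, it contains a path from $p$ to $q$.

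\begin{observation}\label{obs:trace}
Given any history after which all vertices of a hop $\pi$ are unassigned, we can compute from the final clustering a set of edges, the \emph{trace} of $\pi$, that links the ends of $\pi$. The trace has expected size at most $120$ and always lies within distance $O(M)$ of $\pi$.
\end{observation}
\begin{proof}
Let $X$ be the first supernode that meets $\pi$, and let $D\supseteq\pi$ be its domain. Suppose that $p,q\in\pi\cap X$ have their homes on the same limb. The homes are within distance $265M$ of each other, so their positions differ by at most $17$. Thus $p$ is linked to $q$ by at most $4+17+4=25$ edges, all within distance $O(M)$ of $\pi$.

Link the first vertex of $\pi\cap X$ in this way to the last vertex of $\pi\cap X$ whose home is on the same limb. Any later vertices of $\pi\cap X$ have their homes on the other limb; link the first of them to the last. The rest of $\pi$ consists of at most four connecting edges and at most three hops disjoint from $X$. Add these edges, and trace these hops recursively.

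There is no recursion if $\pi\subseteq X$. By Observation~\ref{obs:cut} and induction on the number of vertices of $\pi$, the expected size is at most $54+\frac16\cdot3\cdot120\le120$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proxy}]
For a floating arc $\alpha$, collect the following edges.
\begin{itemize}
\item For each step that threatens $v_\alpha$, and each limb within distance $9M$ of $v_\alpha$ in that step, fix a walk of at most $9M$ hops in $D$ from $v_\alpha$ to the limb. Do this before $R$ is drawn. Take the traces of these hops. Also take the limb edges that join the block where the walk ends to the two blocks on either side of it, as far as they exist.
\item If $\alpha$ meets an anchored arc, fix one such arc in advance, and follow $\alpha$ and then that arc from $v_\alpha$ to a hub. Take the traces of the two hops and the final edge into the hub.
\end{itemize}
Let $G_\alpha$ be the component containing $v_\alpha$ in the union of these edges with $T$. By Observations~\ref{obs:threat} and~\ref{obs:trace}, it has $O(KM)=O(1)$ edges outside $T$ in expectation. Its vertices other than hubs are always within distance $O(M)$ of $v_\alpha$. A sufficiently large $r=O(M)$ therefore gives (i) and the containment in (iii). An anchored arc ends at only one hub, because it lies in a ball. This gives (ii).

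It remains to show that $G_\alpha$ meets $G_\beta$ when $\alpha$ meets $\beta$. If either arc is anchored, then both subgraphs contain a hub. It is the same hub: either the two arcs meet at it, or both subgraphs lie in $B(v_\beta)$.

If both arcs are floating, consider the first supernode that meets $\alpha\cup\beta$. Its domain contains both arcs, so one of its limbs is within distance $R+2\le9M$ of both $v_\alpha$ and $v_\beta$. The two fixed walks to this limb end within distance $18M+2$ of each other. Their blocks are at most two positions apart, so $G_\alpha$ meets $G_\beta$.
\end{proof}

\subsection{Transferring the fractional solution}

For each edge $e\notin T$, let $y_e$ be the total mass of the floating arcs $\alpha$ with $e\in G_\alpha$. By Lemma~\ref{lem:proxy}(ii),
\begin{equation}\label{eq:y}
\mathbf{E}\Big[\sum_{e\notin T}y_e\Big]=O(\Lambda).
\end{equation}
We show that $y$ dominates $\mu$ up to a small additive error.

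A \emph{zone} is either the set of faces incident with the vertices of some $\alpha^\circ$, or the set of faces on the small side of a short cycle. Zones are connected in $G^*$. By (S2) and (S3), they have $\mu$-diameter at most $\kappa$. A \emph{slide} is a dual walk that stays in one zone. Call a vertex $v$ of $G^\circ$ \emph{critical} for $(f,f')$ if some closed edge set in $B(v)$ splits $(f,f')$.

\begin{observation}\label{obs:crit}
If $v$ is critical for $(f,f')$, then all faces incident with edges of $B(v)$ can be reached by at most $2r+1$ slides from $f$, or all can be so reached from $f'$.
\end{observation}
\begin{proof}
By linearity, some short cycle of $v$ splits $(f,f')$. Say its small side contains $f$. One slide takes us from $f$ to a face incident with an edge of this cycle. Every edge of $B(v)$ has an endpoint within $r$ hops of $v$. So at most $2r$ further slides, one for each hop, reach any face incident with an edge of $B(v)$.
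\end{proof}

\begin{lemma}\label{lem:dominate}
Suppose that a dual walk $\pi$ from $f$ to $f'$ crosses no edge of $T$, and that the edges it crosses have total $y$-value $Y$. Then $\mu(f,f')\le Y+2\Delta$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of arcs $\alpha$ such that $\pi$ crosses $G_\alpha$. These arcs are floating and have total mass at most $Y$. Call an arc $\alpha$ critical if $v_\alpha$ is critical for $(f,f')$. We claim that some dual walk from $f$ to $f'$ crosses only arcs that are critical or belong to $\mathcal A$.

Otherwise, the remaining arcs contain a cycle $\gamma$ that splits $(f,f')$. Write $\gamma$ as a cyclic sequence of subpaths $\gamma_j\subseteq\alpha_j$, where $\gamma_j$ ends and $\gamma_{j+1}$ begins at $p_j$. Choose a vertex $q_j$ common to $G_{\alpha_j}$ and $G_{\alpha_{j+1}}$. If $p_j$ is a hub, then $q_j=p_j$, and we let $\omega_j$ be the trivial walk. Otherwise, let $\omega_j$ be a walk from $p_j$ to $q_j$ in $\alpha_j\cup G_{\alpha_j}$. By Lemma~\ref{lem:proxy}(iii), $\omega_j$ lies in both $B(v_{\alpha_j})$ and $B(v_{\alpha_{j+1}})$.

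Let $\gamma'_j$ be a walk in $G_{\alpha_j}$ from $q_{j-1}$ to $q_j$. The set $\gamma_j+\omega_j+\gamma'_j+\omega_{j-1}$ is closed and lies in $B(v_{\alpha_j})$. It does not split $(f,f')$, because $\alpha_j$ is not critical. Summing over $j$, we see that $\sum_j\gamma'_j$ splits $(f,f')$, as $\gamma$ does. So $\pi$ crosses some $G_{\alpha_j}$, which contradicts $\alpha_j\notin\mathcal A$. This proves the claim.

On the walk given by the claim, let $g$ be the last face with $\mu(f,g)\le\Delta$. Let $g'$ be the first face, from $g$ onward, with $\mu(f',g')\le\Delta$. By Observation~\ref{obs:crit}, the two faces beside an edge of a critical arc are both within $\mu$-distance $\Delta$ of $f$, or both within $\mu$-distance $\Delta$ of $f'$. So the walk crosses no critical arc between $g$ and $g'$. Hence $\mu(g,g')\le Y$, and the lemma follows.
\end{proof}

A \emph{move} is either a slide, which costs $\kappa$, or the crossing of one edge $e\notin T$, which costs $y_e$. The \emph{length} of a dual walk is the least total cost of dividing it into moves. A subwalk is never longer than the walk. Crossing any single edge is a slide, so every walk has finite length. Let $d(f,f')$ be the least length of a dual walk from $f$ to $f'$. This distance can be computed by Dijkstra's algorithm, also when walks are restricted to a given set of faces.

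\begin{observation}\label{obs:far}
Every pair $(s_i,t_i)$ in the room has $d(s_i,t_i)>315\Delta$.
\end{observation}
\begin{proof}
A walk of length at most $315\Delta$ divides into at most $315(2r+1)$ slides and the stretches of other moves around them. Apply Lemma~\ref{lem:dominate} to each stretch. The ends of the walk have $\mu$-distance at most
\[
315\Delta+2\Delta\bigl(315(2r+1)+1\bigr)\le947(2r+1)^2\kappa<1/2 .
\]
By (S1), they are not $s_i$ and $t_i$.
\end{proof}

\subsection{Cutting step}

\begin{lemma}\label{lem:cells}
In randomized polynomial time, one can compute nine partitions of the faces of $G$ into \emph{cells} such that:
\begin{enumerate}[(i)]
\item Every cell has $d$-diameter at most $315\Delta$.
\item For any two faces $f,f'$, there is a partition in which the cell of $f$ contains all faces within $d$-distance $\Delta$ of $f$, and likewise for $f'$.
\item In each partition, an edge $e\notin T$ lies between two cells with probability at most $2y_e/(7\Delta)$.
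\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=7\Delta$. To \emph{chop} a connected set $Y$ of faces with offset $\tau$, choose a root in $Y$ and let $h$ be the distance from the root along walks in $Y$. Divide $Y$ into the connected components of the slabs $\{a\le h<a+w\}$, for $a\in\tau+w\mathbb{Z}$. Draw $\tau_1,\tau_2\in[0,w)$ uniformly and independently. For each $j_1,j_2\in\{0,1,2\}$, chop the set of all faces with offset $\tau_1+j_1w/3$, and then chop each resulting part with offset $\tau_2+j_2w/3$. The root of a set is the same for all three offsets.

Across an edge $e\notin T$, the function $h$ changes by at most $y_e$. This gives (iii).

For (ii), note that $w/3>2\Delta$. So in each round, the interval $[h(f)-\Delta,h(f)+\Delta]$ contains a slab boundary for at most one of the three offsets. The same holds for $f'$, so some offset suits both. With that offset, every walk of length at most $\Delta$ from $f$ stays in the part of $f$, and likewise for $f'$. Choose $j_1$ and then $j_2$ in this way.

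For (i), let $Z$ be a cell and $Y\supseteq Z$ its part from the first round. Let $h_1$ and $h_2$ be the distance functions of the two rounds, with $a\le h_1<a+w$ on $Y$ and $b\le h_2<b+w$ on $Z$. We use two facts about each function $h$. First, adjacent faces differ in $h$ by at most $\kappa\le w$. Second, let $g$ be a face on a shortest walk from $f$ to the root. Then $h(g)\le h(f)$, and the subwalk from $f$ to $g$ has length at most $h(f)-h(g)+\kappa$, because cutting a walk at $g$ adds at most one slide.

Suppose that $Z$ has diameter greater than $45w=315\Delta$. Since $Z$ is connected, it contains three faces $u_1,u_2,u_3$ at pairwise distances greater than $22w$. Also $a>0$ and $b>7w$, for otherwise all of $Z$ would be within distance $8w$ of a root. The sets
\[
N_1=\{h_1<a\},\qquad N_2=\{f\in Y: h_2(f)<b-7w\},\qquad Z
\]
are therefore nonempty, connected and pairwise disjoint.

Follow a shortest walk in $Y$ from $u_i$ toward the second root until it first enters $N_2$. Let $A_i$ be the set of faces strictly between its last face in $Z$ and that entry. This set is connected, is adjacent to $Z$ and $N_2$, and lies within distance $9w$ of $u_i$. It contains a face $m_i$ with $b-4w\le h_2(m_i)\le b-3w$.

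Now follow a shortest walk from $m_i$ toward the first root, and add to $A_i$ all faces visited before $N_1$. This portion of the walk stays in the first slab, hence in $Y$, and has length at most $2w$. So $b-6w\le h_2\le b-w$ on it, and it avoids $Z$ and $N_2$.

Each $A_i$ is now connected, disjoint from $N_1$, $N_2$ and $Z$, and adjacent to all three. It lies within distance $11w$ of $u_i$, so $A_1,A_2,A_3$ are pairwise disjoint. These six sets form a $K_{3,3}$ minor of the planar graph $G^*$, a contradiction.
\end{proof}

Choose a \emph{center} in every cluster. For a vertex $p$ of $G^\circ$, write $W(p)=W_c(p)$, where $c$ is the center of the cluster of $p$. For each of the nine partitions and each edge $e\notin T$ between two cells, buy the obstacle of $e$. For each endpoint $p$ of $e$ that is not a hub, also buy the obstacles of $W(p)$. This is at most $2r+1$ obstacles per edge. By \eqref{eq:y} and Lemma~\ref{lem:cells}(iii), we buy $O(\Lambda)$ obstacles in expectation.

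\begin{observation}\label{obs:feasible}
The obstacles bought separate every pair $(s_i,t_i)$ in the room.
\end{observation}
\begin{proof}
Take the partition given by Lemma~\ref{lem:cells}(ii) for $s_i$ and $t_i$. By Observation~\ref{obs:far}, the two points lie in different cells. Let $\Gamma$ be the set of edges with exactly one side in the cell of $s_i$. Then $\Gamma$ is closed and splits $(s_i,t_i)$. We have not paid for its edges in $T$, and we now replace them.

Let $Q$ be a cluster that contains an endpoint of an edge $e\in\Gamma$, and let $c$ be its center. Then $c$ is not critical for $(s_i,t_i)$. Otherwise, by Lemma~\ref{lem:proxy}(i) and Observation~\ref{obs:crit}, both faces beside $e$ would be within $d$-distance $\Delta$ of the same one of $s_i,t_i$. They would then lie in the same cell.

Let $\Gamma_Q$ be the sum of the edges of $\Gamma\cap T$ inside $Q$ and of the walks $W(p)$, with one walk for each incidence between a vertex $p\in Q$ and an edge of $\Gamma\setminus T$. Since $\Gamma$ is closed, every vertex other than $c$ has even degree in $\Gamma_Q$, and hence so does $c$. Thus $\Gamma_Q$ is a closed set in $B(c)$, and it does not split $(s_i,t_i)$.

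It follows that $\Gamma+\sum_Q\Gamma_Q$ splits $(s_i,t_i)$. All its edges belong to $\Gamma\setminus T$ or to the walks $W(p)$, so they lie on obstacles that we bought. A curve from $s_i$ to $t_i$ either leaves the room, and so meets $U$, or meets one of these edges.
\end{proof}

Applying this section to every room produced by Lemma~\ref{lem:sparse}, we buy $O(\lambda)$ obstacles in expectation. Since $\lambda\le\opt$, we obtain our main result.

\begin{theorem}\label{thm:main}
\Pairs{} with pseudo-disks, and in particular with disks of arbitrary radii, has a randomized polynomial-time $O(1)$-approximation algorithm. Its output is always feasible and has expected size $O(\lambda)$, where $\lambda\le\opt$ is the value of the LP.
\end{theorem}

\begin{thebibliography}{99}\small
\bibitem{AGGNT19} I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar. Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs. \emph{SIAM J. Comput.} 48, 2019.
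\bibitem{CG16} S.~Cabello and P.~Giannopoulos. The complexity of separating points in the plane. \emph{Algorithmica} 74, 2016.
\bibitem{CGKS12} T.~M. Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. \emph{SODA}, 2012.
\bibitem{CHX24} T.~M. Chan, Q.~He, and J.~Xue. Enclosing points with geometric objects. arXiv:2402.17322, 2024.
\bibitem{CCLMST24} H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. \emph{SODA}, 2024.
\bibitem{CCTZ25} H.-C. Chang, J.~Conroy, Z.~Tan, and D.~W. Zheng. $O(1)$-distortion planar emulators for string graphs. arXiv preprint, 2025.
\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
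\bibitem{CV07} K.~L. Clarkson and K.~Varadarajan. Improved approximation algorithms for geometric set cover. \emph{Discrete Comput. Geom.} 37, 2007.
\bibitem{Dav25} J.~Davies. String graphs are quasi-isometric to planar graphs. arXiv preprint, 2025.
\bibitem{DS05} I.~Dinur and S.~Safra. On the hardness of approximating minimum vertex cover. \emph{Ann. of Math.} 162, 2005.
\bibitem{FP21} K.~Fujiwara and P.~Papasoglu. Asymptotic dimension of planes and planar graphs. \emph{Trans. Amer. Math. Soc.} 374, 2021.
\bibitem{GVY97} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica} 18, 1997.
\bibitem{GKPVV16} M.~Gibson, G.~Kanade, R.~Penninger, K.~Varadarajan, and I.~Vigan. On isolating points using unit disks. \emph{J. Comput. Geom.} 7, 2016.
\bibitem{HJ20} S.~Har-Peled and M.~Jones. On separating points by lines. \emph{Discrete Comput. Geom.} 63, 2020.
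\bibitem{HW87} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{KLPS86} K.~Kedem, R.~Livne, J.~Pach, and M.~Sharir. On the union of Jordan regions and collision-free translational motion amidst polygonal obstacles. \emph{Discrete Comput. Geom.} 1, 1986.
\bibitem{KPR93} P.~Klein, S.~Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. \emph{STOC}, 1993.
\bibitem{KLSSX22} N.~Kumar, D.~Lokshtanov, S.~Saurabh, S.~Suri, and J.~Xue. Point separation and obstacle removal by finding and hitting odd cycles. \emph{SoCG}, 2022. arXiv:2203.08193.
\bibitem{LS25} J.~Lynch and J.~Spalding-Jamieson. Subquadratic approximation algorithms for separating two points with objects in the plane. arXiv:2507.22293, 2025.
\bibitem{SN25} J.~Spalding-Jamieson and A.~M. Naredla. Separating two points with obstacles in the plane: improved upper and lower bounds. arXiv:2504.17289, 2025.
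\bibitem{TV93} \'E.~Tardos and V.~V. Vazirani. Improved bounds for the max-flow min-multicut ratio for planar and $K_{r,r}$-free graphs. \emph{Inform. Process. Lett.} 47, 1993.
\end{thebibliography}

\appendix

\section{Further results for segments}

Only Lemma~\ref{lem:sparse} used pseudo-disks, so it is enough to replace that lemma. For segments, the arcs may have total mass quadratic in $\lambda$. However, Section~\ref{sec:round} pays only for floating arcs.

Let $\theta=4(2r+3)^2$ and $\eta=\kappa/(C\theta)$, where $C$ is a large absolute constant. Consider the set system on $\Ob$ in which each query segment defines the set of obstacles that it meets. This system has constant VC-dimension, and its polynomially many sets can be listed. By the $\varepsilon$-net theorem~\cite{HW87}, sampling in proportion to $x$ gives, with constant probability, a set $\mathcal S$ of $O(\lambda\log(2\lambda))$ obstacles with the following property:
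\begin{quote}
every segment disjoint from the obstacles of $\mathcal S$ meets obstacles of total mass less than $\eta$.
\end{quote}
We verify the property and resample if necessary. Buy $\mathcal S$, let $U$ be its union, and let the arcs be the pieces into which $U$ cuts the other obstacles. Observation~\ref{obs:lp} gives (S1). Each $\alpha^\circ$ is a segment disjoint from $U$, which gives (S2). A floating arc is an entire obstacle, so the floating arcs have total mass at most $\lambda$.

Apply Lemma~\ref{lem:fence}, taking the weight of a room to be its number of \emph{reflex corners}, that is, boundary corners with interior angle greater than $\pi$. Initially these occur only at endpoints of segments of $\mathcal S$, so the total weight is at most $2|\mathcal S|$.

A fence lies on at most $2r+3$ segments, so it has at most $(2r+3)^2=\theta/4$ bends. Each bend creates one reflex corner. Where the fence reaches $U$, it only subdivides an existing angle, which does not increase the number of reflex corners. This proves condition (a).

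For condition (b), take a shortest path between two points of the room, allowing it to touch the boundary but not to cross it. This path bends only at reflex corners and visits each at most once. If the room has fewer than $\theta$ such corners, a small perturbation gives a path inside the room that consists of $O(\theta)$ segments. Each of them avoids $\mathcal S$, so the path meets obstacles of total mass $O(\theta\eta)$. This is at most $\kappa$ for large enough $C$.

Thus $O(|\mathcal S|)$ fences make all rooms sparse, and Section~\ref{sec:round} buys $O(\lambda)$ further obstacles in expectation.

\begin{theorem}\label{thm:seg}
\Pairs{} with segments has a randomized polynomial-time $O(\log n)$-approximation algorithm. Its output is always feasible and has expected size $O(\opt\cdot\log(2\,\opt))$.
\end{theorem}

\section{Hardness of approximation}

We adapt the standard reduction from vertex cover to multicut in a star~\cite{GVY97}. Given a graph, create a point $p_v$ for each vertex $v$, with the points far apart. Surround $p_v$ by three unit disks whose centers form an equilateral triangle of side $1.9$ centered at $p_v$. These disks intersect pairwise and do not contain $p_v$. The three together enclose $p_v$, and no two of them do. For segments, use the slightly extended sides of a triangle around $p_v$ instead.

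Create a pair $(p_u,p_v)$ for every edge $uv$. This pair is separated exactly when all three obstacles around $p_u$, or all three around $p_v$, are chosen. So the optimum is three times the size of a minimum vertex cover, and a solution with $m$ obstacles yields a cover of size at most $m/3$. Vertex cover is NP-hard to approximate within a factor $1.36$~\cite{DS05}.

\begin{theorem}\label{thm:hard}
It is NP-hard to approximate \Pairs{} within a factor $1.36$, both for unit disks and for segments.
\end{theorem}

\end{document}
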